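# Eight or infinitely many homoclinic orbits: counting bound states of coupled nonlinear Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the homoclinic orbits of a planar natural Hamiltonian system at a nondegenerate maximum of the potential, assuming only that the surrounding Hill region is compact with regular boundary. If the two decay rates are equal, there are exactly eight homoclinic orbits or infinitely many. If the rates differ, there are infinitely many unless a non-leading unstable orbit is homoclinic. If their ratio is less than two, a single periodic orbit on the critical level forces infinitely many. The number eight is attained by a superquadratic polynomial potential. For coupled nonlinear Schrödinger systems with a compact Hill region, we deduce that a nondegenerate four-loop bouquet gives infinitely many bound states without any super-homoclinic hypothesis.

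## 1. Introduction

Consider the coupled nonlinear Schrödinger (CNLS) system
$$
i\Psi_t+\Psi_{xx}+f_1(|\Psi|^2,|\Phi|^2)\Psi=0,\qquad i\Phi_t+\Phi_{xx}+f_2(|\Psi|^2,|\Phi|^2)\Phi=0, \tag{1.1}
$$
where $f_j=\partial F/\partial s_j$ for a smooth function $F(s_1,s_2)$ that vanishes at the origin together with its gradient. Fix frequencies $0<\omega_1\le\omega_2$. A *bound state* is a nonzero solution $(e^{i\omega_1t}q_1(x),e^{i\omega_2t}q_2(x))$ whose real profile $q$ tends to zero as $|x|\to\infty$. We count bound states up to translation in $x$.

How many are there? For $\omega_1<\omega_2<4\omega_1$, Bakrani [3] obtains infinitely many when the invariant manifolds of the bouquet of four one-component pulses intersect transversely along a super-homoclinic orbit. That global hypothesis is not verified there for any system. We show that infinitude follows from conservation of area instead, and we treat general planar potentials, with no symmetry.

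**The spatial equation.** The profile solves $q''=-\nabla V(q)$ with
$$
V(q)=-\tfrac12(\omega_1q_1^2+\omega_2q_2^2)+\tfrac12F(q_1^2,q_2^2). \tag{1.2}
$$
Bound states are the homoclinic orbits of a saddle with eigenvalues $\pm\lambda_1,\pm\lambda_2$, where $\lambda_j=\sqrt{\omega_j}$. In the following summary, the region accessible at zero energy is assumed compact with regular boundary.

**Theorem A (informal).** *For any planar potential, finiteness of the set of homoclinic orbits is exceptional. With equal rates there must then be exactly eight. With unequal rates one of them must leave the saddle in the non-leading direction.*

**Theorem B (informal).** *There is a quintic CNLS system with exactly eight bound states.*

**Theorem C (informal).** *The nondegeneracy conditions that [3] imposes on the four primary loops already imply infinitely many bound states.*

**Relation to earlier work.** One homoclinic orbit is obtained by minimization; see Bolotin and Kozlov [6] and Rabinowitz and Tanaka [18]. Ambrosetti and Coti Zelati [2] found two for pinched superquadratic potentials. Giambò, Giannoni and Piccione [13] found two in disc-shaped wells, and more under central symmetry. These results hold in every dimension. The examples in [14] limit the number of homoclinic orbits that reach the boundary of the well, whereas we count all of them.

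At a saddle-focus, one transverse homoclinic orbit produces infinitely many [10]. At a real saddle, the constructions of Turaev and Shilnikov [21], Bolotin and Rabinowitz [7], and Berti and Bolle [4] need several orbits in a suitable relative position. The super-homoclinic mechanism is due to Shilnikov and Turaev [19] for equal rates and to Bakrani [3] for unequal ones. Theorem A needs no transversality or configuration hypothesis, and Theorem B shows that an exceptional case cannot be avoided.

The closest result in spirit is the theorem of Colin, Hryniewicz and Rechtman [8]: for a Reeb flow with a suitable Birkhoff section, a Legendrian knot has infinitely many distinct chords unless the flow has exactly two periodic orbits. Birkhoff sections were constructed for geodesic flows in [1, 9] and recently for all Reeb flows on closed three-manifolds [22]. These theorems concern flows without zeros. They do not apply to a critical energy level, which is singular and whose return map is discontinuous.

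We borrow several ideas. Sections over closed trajectories and the sweeping argument in Lemma 5.5 go back to Birkhoff [5], and the resolution of double curves to Fried [12]. Area arguments for homoclinic orbits appear in McGehee [17]. We detect closed orbits with Hutchings's capacities [15], following the scheme of Irie's closing lemma [16]. Lemma 4.3 parallels the minimality of recurrent eventually dendric shifts [11].

## 2. Abstract setting and main results

Let $V\in C^\infty(\mathbb R^2)$ satisfy $V(0)=0$, $\nabla V(0)=0$ and $D^2V(0)=-\operatorname{diag}(\lambda_1^2,\lambda_2^2)$, with $0<\lambda_1\le\lambda_2$. Let $X$ be the Hamiltonian vector field of $H=\frac12|p|^2+V(q)$, and let $O=(0,0)$.

*Assumption 1.* The component $D$ of $\{V\le0\}$ containing $0$ is compact, and $\nabla V\ne0$ at every zero of $V$ in $D\setminus\{0\}$.

This holds if $V=-\frac12(\lambda_1^2q_1^2+\lambda_2^2q_2^2)+W$ with $0<\mu W\le q\cdot\nabla W$ for $q\ne0$ and some $\mu>2$. In particular, it holds for $F=\frac12\mu_1s_1^2+\beta s_1s_2+\frac12\mu_2s_2^2$ when $\mu_1,\mu_2>0$ and $\beta>-\sqrt{\mu_1\mu_2}$.

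Let $\Sigma$ be the part of $\{H=0\}$ over $D$, let $\pi(q,p)=q$, and let $R(q,p)=(q,-p)$ be the time reversal. Write $W^u,W^s$ for the invariant manifolds of $O$. A *brake orbit* is an orbit on which $p$ vanishes somewhere, necessarily over $\partial D$. We count orbits in phase space, so a homoclinic orbit and its reverse are distinct unless it is a brake orbit. If $\lambda_1<\lambda_2$, the two orbits of $W^u$ tangent to the $\lambda_2$-eigendirection are called *non-leading*.

**Theorem A (Systems with finitely many homoclinic orbits).** *Suppose that Assumption 1 holds and that $O$ has only finitely many homoclinic orbits.*

1. *If $\lambda_1=\lambda_2$, there are exactly eight. They are brake orbits, and their projections are simple arcs from $0$ to $\partial D$ that meet only at $0$.*
2. *If $\lambda_1<\lambda_2$, one of the two non-leading unstable orbits is homoclinic.*
3. *If $\lambda_2<2\lambda_1$, then $\Sigma$ contains no periodic orbit.*

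Thus a superquadratic equation $\ddot q=q-\nabla W(q)$ in the plane always has at least eight homoclinic orbits, and a ninth implies infinitely many.

**Theorem B (Eight is attained).** *Let $a,b>0$ with $a/b$ irrational, let $\omega_1=\omega_2=1$, and let*
$$
F(s_1,s_2)=(s_1+s_2)\Big(\tfrac{a^2}{4}(s_1-s_2)^2+b^2s_1s_2\Big).
$$
*Then (1.2) satisfies Assumption 1, and (1.1) has exactly eight bound states.*

For $a=b$ this potential is radial. Infinitude therefore fails for nonlinearities arbitrarily close to $|q|^6$.

For the potential (1.2), the non-leading orbits lie over the $q_2$-axis and are homoclinic, so Theorem A(2) gives no information. The next theorem covers this case.

*Assumption 2.* The potential (1.2) satisfies Assumptions 1–3 of [3]. That is, $\omega_1<\omega_2<4\omega_1$, the four primary loops are transverse in $\Sigma$, and the linear parts of the two global maps defined there have no zero entry.

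**Theorem C (Infinitely many bound states).** *Under Assumptions 1 and 2, system (1.1) has infinitely many bound states.*

Theorem C does not produce a super-homoclinic orbit or the pulse codes of [3]. We also leave open whether finiteness can occur at all when $\lambda_1<\lambda_2$.

**Method and organization.** Section 3 describes passages near $O$. In Section 4 we assume that there are finitely many homoclinic orbits and study an area-preserving return map whose discontinuities are the traces of $W^s$. This map has no periodic itinerary, and an Euler characteristic count then proves Theorem A. The surface of section is supplied by Proposition 4.1, which is proved in Section 5. Theorems B and C are proved in Section 6. Appendix A contains the argument with symplectic capacities.

## 3. Local analysis near the equilibrium

The *action* of an orbit segment is $\int p\cdot dq$. Since $\dot p\ne0$ over $\partial D$, a bound on the action bounds the time spent outside any neighborhood of $O$. Hence a half-orbit in $\Sigma$ of finite action tends to $O$. We use the following limit principle.

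**(L)** *Let $x_n\to x\in\Sigma\setminus\{O\}$ lie on periodic or homoclinic orbits of vector fields $X_n$. Suppose that along these orbits $X_n-X\to0$ uniformly and $p\cdot dq\ge0$, and that their actions are bounded. Then $x$ lies on a periodic or homoclinic orbit of $X$.*

Indeed, either the periods are bounded along a subsequence, or the whole orbit of $x$ has finite action.

Two orbits in $\Sigma$ *cross* if their projections meet with independent velocities. Crossings persist under perturbation. Position determines speed on $\Sigma$, so two orbits whose projections meet either cross or agree up to reversal.

The local invariant manifolds of $O$ are the Lagrangian graphs $p=\pm\nabla h(q)$, where $h=\frac12(\lambda_1q_1^2+\lambda_2q_2^2)+O(|q|^3)$ is smooth and $V=-\frac12|\nabla h|^2$. Put $A=D^2h$, $u=\nabla h-p$ and $v=\nabla h+p$. On $\Sigma$,
$$
\dot u=-Au,\qquad \dot v=Av,\qquad u\cdot v=0,\qquad \dot h=\tfrac14(|v|^2-|u|^2). \tag{3.1}
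$$

Fix a small disc $\Delta=\{h\le r\}$. The gradient lines of $h$ in $\Delta$ are called *rays*. Each ray carries one outgoing orbit ($u=0$) and one incoming orbit ($v=0$). Let $\theta\in\mathbb R/2\pi\mathbb Z$ label the rays counterclockwise. If $\lambda_1<\lambda_2$, two rays are tangent to the $q_2$-axis; we call them *strong*.

If $\lambda_2<2\lambda_1$, Sternberg's theorem [20] gives smooth coordinates $z=q+O(|q|^2)$ in which $\nabla h=\lambda_1z_1\partial_{z_1}+\lambda_2z_2\partial_{z_2}$. If $\lambda_1=\lambda_2$, we take $\theta=\arg z$.

By (3.1), any other orbit entering $\Delta$ leaves it again; we call this a *passage*. Along a passage, $\dot\theta$ has the constant *sign* $\varepsilon=\operatorname{sgn}\det(u,v)$. Also $\int|q|\,dt\le C\max|q|$.

**Lemma 3.1.** *Consider a sequence of passages of sign $\varepsilon$ whose entrance points converge to the incoming orbit of a ray $a$. Their exit points accumulate only on outgoing orbits of rays. Moreover:*

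*(a) If $\lambda_1=\lambda_2$, the total change of $\theta$ tends to $\varepsilon\pi/2$.*

*(b) If $\lambda_1<\lambda_2$ and $a$ is not strong, the exit points converge to a strong ray determined by $a$ and $\varepsilon$.*

*(c) If $\lambda_1<\lambda_2<2\lambda_1$ and $\theta\to a$ uniformly along the passages, then all but finitely many of them cross $a$.*

*Proof.* At entrance $v\to0$, so the passage time $\tau$ tends to infinity and $u\to0$ at exit. This proves the first claim. It also shows that, outside any smaller disc $\Delta'=\{h\le r'\}$, the passages converge along subsequences to pieces of two rays.

(a) Here $A=\lambda_1I+O(|q|)$, so the directions of $u$ and $v$ change by $O(\operatorname{diam}\Delta')$ inside $\Delta'$. The vector $\nabla h=(u+v)/2$ stays in the quadrant spanned by $u$ and $v$. It is asymptotically parallel to $u$ at entrance and to $v$ at exit. Hence $\theta$ changes by $\varepsilon\pi/2+O(\operatorname{diam}\Delta')+o(1)$. Now shrink $\Delta'$.

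(b) At the entrance to a small $\Delta'$, the vector $u$ is nearly horizontal. So $v$ lies in a half of the cone $|v_1|\le|v_2|$ determined by $a$ and $\varepsilon$. For small $\Delta$ this half-cone is forward invariant under $\dot v=Av$. Thus $\nabla h$ lies in it along any limiting outgoing ray, and that ray is strong.

(c) By (b), $a$ is strong, say $a=\{z_1=0,\ z_2>0\}$. Suppose the passages stay in $z_1>0$. The function $s=z_1z_2^{-\lambda_1/\lambda_2}$ is constant on rays, so it is monotone on each passage. Reversing time if necessary, assume that it increases.

Let $P_1,P_2$ be the components of the covector $v$ in the coordinates $z$. Then $(z,P)$ are canonical, and
$$
H=-\lambda_1z_1P_1-\lambda_2z_2P_2+\tfrac12|P|_z^2,\qquad \dot P_i=\lambda_iP_i+O(|P|^2),\qquad \dot s=\langle ds,P\rangle_z .
$$
At entrance, $H=0$ gives $P=\beta\,ds+O(|P|^2)$, and $\dot s>0$ gives $\beta>0$. Since $\partial s/\partial z_2<0$, we get $P_2(0)\le C|P(0)|^2$.

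Choose $\lambda\in(\lambda_2/2,\lambda_1)$. For small $\Delta$, (3.1) gives $|P(t)|\le 2e^{-\lambda(\tau-t)}|P(\tau)|$. Variation of constants yields
$$
P_2(\tau)\le o(1)+C_0|P(\tau)|^2,
$$
with $C_0$ independent of $\Delta$. But $P(\tau)$ tends to the value of $2\,dh$ at $a\cap\partial\Delta$, where $P_2\ge|P|/2>0$. For small $\Delta$ this is a contradiction. ∎

## 4. Dynamics on the section and the proof of Theorem A

Throughout Sections 4 and 5 we assume:

**(F)** There are finitely many homoclinic orbits, and either $\lambda_2<2\lambda_1$ or no non-leading orbit is homoclinic.

Let $\Theta$ be the set of rays whose outgoing orbit is homoclinic. By reversibility, these are also the rays whose incoming orbit is homoclinic. Let $N=|\Theta|$ be the number of homoclinic orbits and $N_b$ the number of brake orbits among them. Minimizing the Jacobi length from $0$ to $\partial D$ gives $N_b\ge1$ [6, 18]. We shrink $\Delta$ so that the homoclinic orbits meet it only along the rays of $\Theta$.

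**Proposition 4.1.** *There are a number $T_1$ and a finite $R$-invariant union $G$ of periodic and homoclinic orbits, containing all homoclinic orbits, with the following property. Every orbit segment in $M=\Sigma\setminus(G\cup\{O\})$ of action at least $T_1$ crosses an orbit of $G$.*

The proof is given in Section 5. Shrink $\Delta$ again so that it misses the projections of the periodic orbits in $G$.

### 4.1. The return map

The curves $\pi(G)$ have finitely many multiple points. For $x\in M$, let $\mu(x)$ be the number of branches of $\pi(G)$ through $\pi(x)$. Define
$$
\mathcal S=\{(x,i):x\in M,\ 1\le i\le\mu(x)\}.
$$
A point of $\mathcal S$ is called a *crossing*. The crossings on an orbit are ordered by time, with ties broken by $i$.

In a small flow box around $x$, every orbit has exactly $\mu(x)$ crossings. The $i$-th of these defines a chart from a local transversal into $\mathcal S$. These charts make $\mathcal S$ a smooth oriented surface, on which $dp\wedge dq$ induces an area form.

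Each open edge of the planar graph $\pi(G)$ contributes two open discs to $\mathcal S$, one for each direction of crossing. An isolated circle contributes two annuli. These pieces are glued along $2\mu^2$ lines over each point of multiplicity $\mu\ge2$. So $\mathcal S$ has finite area and finite topological type, and no component is compact.

If $G$ contains no periodic orbit, then $\pi(G)$ has $\frac12(N+N_b)+\sum\mu$ edges, where the sum is over the multiple points. Therefore
$$
\chi(\mathcal S)=N+N_b-4c,\qquad c=\sum\binom{\mu}{2}. \tag{4.1}
$$

Let $f$ send each crossing to the next one, where that exists. The rays outside $\Theta$ form $N$ open arcs. For such an arc $I$ and $j\ge1$, let $I^u_j$ be the set of $j$-th crossings of its outgoing orbits. Let $I^s_j$ be the set of $j$-th last crossings of its incoming orbits. These are injectively immersed lines. Put
$$
U_n=\bigcup_{I,\ j\le n}I^u_j,\qquad S_n=\bigcup_{I,\ j\le n}I^s_j\qquad(n\le\infty).
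$$

By Proposition 4.1, the open set on which $f^n$ is defined is $\mathcal S\setminus S_n$. Thus $S_n$ and $U_n$ are closed null sets for finite $n$, and
$$
f^n:\mathcal S\setminus S_n\to\mathcal S\setminus U_n
$$
is an area-preserving diffeomorphism. Since $M$ contains no homoclinic orbit, $U_\infty\cap S_\infty=\emptyset$. Every statement below has a time-reversed version in which $U,S$ and $f,f^{-1}$ are exchanged.

### 4.2. Absence of periodic itineraries

**Lemma 4.2.** *For large $n$, the set $S_n$ disconnects some component of $\mathcal S$.*

*Proof.* Take $n$ such that $Nn$ exceeds the dimension of the first locally finite homology group of $\mathcal S$ with $\mathbb Z_2$ coefficients. Each end of each of the $Nn$ lines of $S_n$ either leaves every compact set or accumulates at a point of $S_n$. In the second case, choose such a point and attach the end to it. This gives an abstract finite graph, possibly with open ends, whose edges outnumber its vertices by $Nn$. Its space of locally finite cycles has dimension at least $Nn$.

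For each $i$, truncate every attached end far out, within distance $1/i$ of the chosen point, and join it to that point by a short arc. This defines a proper map from the graph to $\mathcal S$. Some nonzero cycle $z$ has null-homologous image for infinitely many $i$.

Let $K\subset S_n$ be the closure of the union of the edges of $z$. It is covered by countably many compact subarcs of the lines. By Baire's theorem, $K$ coincides with an edge of $z$ near some interior point $x$ of that edge.

If the two sides of $K$ at $x$ could be joined in $\mathcal S\setminus K$, we would obtain a loop meeting $K$ only at $x$, transversely. For large $i$ this loop misses the short arcs. It would then have odd intersection number with a null-homologous cycle, which is impossible. ∎

**Lemma 4.3.** *There is no decreasing sequence of components $\Psi_m$ of $\mathcal S\setminus S_m$ such that $f^k\Psi_{m+k}\subset\Psi_m$ for some $k\ge1$ and all $m$.*

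*Proof.* Suppose there is one. Put $g=f^k$ and $\Omega_m=\Psi_{km}$. Then $g\Omega_{m+1}$ is a component of $\mathcal S\setminus(U_k\cup S_{km})$. We first show that, for large $m$,
$$
\Omega_m=\Omega_{m+1}\cup g\Omega_{m+1}. \tag{4.2}
$$

The frontier of $g\Omega_{m+1}$ in $\Omega_m$ lies in $U_k$. Each of the finitely many lines of $U_k$ misses $S_\infty$. It therefore lies in every $\Omega_m$, or misses $\Omega_m$ for all large $m$. So for large $m$ this frontier lies in $\Omega_{m+1}$.

The frontier of $\Omega_{m+1}$ in $\Omega_m$ lies on the lines $L_m=I^s_{km+i}$ with $1\le i\le k$. Fix $I$ and $i$. The line $L_m$ is contained in $\Omega_m$ or disjoint from it, and
$$
L_{m+1}\subset\Omega_{m+1}\ \Longrightarrow\ L_m=gL_{m+1}\subset g\Omega_{m+1}\subset\Omega_m .
$$
Hence either $L_m$ misses $\Omega_m$ for all large $m$, or $L_m\subset g\Omega_{m+1}$ for all $m$. So for large $m$ this frontier lies in $g\Omega_{m+1}$. The right side of (4.2) is thus open and closed in $\Omega_m$, which proves (4.2).

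Let $a_m$ be the area of $\Omega_m$. Since $g\Omega_{m+2}\subset\Omega_{m+1}\cap g\Omega_{m+1}$, equation (4.2) gives
$$
0\le a_m-a_{m+1}\le a_{m+1}-a_{m+2}.
$$
These differences are summable, so they vanish for all $m\ge m_0$, for some $m_0\ge1$. Hence $\Omega_{m_0}$ is $g$-invariant up to a null set.

Let $E$ be the set of points all of whose neighborhoods meet both $\Omega_{m_0}$ and its complement in positive area. Then $E\subset S_{km_0}$. Since $g^{-1}$ is defined near $S_\infty$, we have $g^{-1}E\subset E$. But $g^{-m_0}S_{km_0}$ is disjoint from $S_{km_0}$, so $E=\emptyset$. It follows that every $\Psi_m$ has full area in one component of $\mathcal S$.

Let $\mathcal S'$ be the union of all components that carry such a sequence. The components of $\mathcal S\setminus S_m$ containing $f\Psi_{m+1}$ form another such sequence. So $\mathcal S'$ is invariant under $f$, and by conservation of area under $f^{-1}$. The orbits through $\mathcal S'$ and those through $\mathcal S\setminus\mathcal S'$ divide the connected manifold $M$ into two disjoint open sets. Hence $\mathcal S'=\mathcal S$. Then no $S_m$ disconnects any component of $\mathcal S$, contrary to Lemma 4.2. ∎

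**Corollary 4.4.** *(a) A connected set $C\subset\mathcal S\setminus S_\infty$ is disjoint from $f^kC$ for all $k\ge1$. In particular, every nonempty open subset of $\mathcal S$ meets $S_\infty$.*

*(b) $\Sigma$ contains no periodic orbit.*

*Proof.* (a) If $C$ meets $f^kC$, the components of $\mathcal S\setminus S_m$ containing $C$ contradict Lemma 4.3. The second claim follows from Poincaré recurrence.

(b) A periodic orbit outside $G$ gives a periodic point of $f$, contrary to (a). Let $P\subset G$ be periodic. The crossings near $P$ form a neighborhood of a finite nonempty set of ends of $\mathcal S$. By Proposition 4.1, small neighborhoods of these ends miss any given $S_m$, and $f$ maps crossings near $P$ to crossings near $P$. So $f$ acts on this set of ends, and one of them is periodic. The components of $\mathcal S\setminus S_m$ containing neighborhoods of that end contradict Lemma 4.3. ∎

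This proves **Theorem A(3)**. It also shows that (4.1) applies.

### 4.3. Faces of the unstable traces

For the rest of this section, assume that either $\lambda_1=\lambda_2$, or $\lambda_1<\lambda_2$ and no strong ray lies in $\Theta$.

**Lemma 4.5.** *Each end of each line $I^u_j$ converges in $\mathcal S$ or leaves every compact set. If $\lambda_1<\lambda_2$, every end converges when $j$ is large.*

*Proof.* As a ray in $I$ tends to an endpoint of $I$, its orbit follows a homoclinic orbit and re-enters $\Delta$. Since $I$ contains no homoclinic ray, it makes a passage, and the sign is constant near the endpoint. By Lemma 3.1, the exit point converges to a definite ray. If that ray is in $\Theta$, repeat the argument.

Suppose that a ray $b\notin\Theta$ is reached. The number $j_0$ of crossings before the last exit is constant near the endpoint. For $j>j_0$, the end of $I^u_j$ converges to the $(j-j_0)$-th crossing of $b$.

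In all other cases, the $j$-th crossing occurs while the orbit is following homoclinic orbits, because it occurs within action $jT_1$. It therefore approaches $G\cup\{O\}$ and leaves every compact subset of $\mathcal S$.

If $\lambda_1<\lambda_2$, Lemma 3.1(b) gives a strong ray $b\notin\Theta$ at the first step. ∎

Thus $U_n$ and $S_n$ are properly embedded finite graphs with no vertex of degree one. A *face* of $U_n$ is a component $\Phi$ of $\mathcal S\setminus U_n$. Cutting $\mathcal S$ along $U_n$ turns $\Phi$ into a bordered surface $\hat\Phi$. Let $\ell(\Phi)$ be the number of noncompact boundary components of $\hat\Phi$, and put
$$
\operatorname{wt}(\Phi)=\chi(\Phi)-\tfrac12\ell(\Phi).
$$
Let $r_n\le2Nn$ be the number of ends of lines of $U_n$ that leave every compact set. Then $\sum\ell(\Phi)=r_n$, and additivity of the Euler characteristic gives
$$
\sum_\Phi\operatorname{wt}(\Phi)=\chi(\mathcal S)+Nn-\tfrac12r_n. \tag{4.3}
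$$

When $\lambda_1=\lambda_2$, we must also record the crossings near $O$. Call a pair $(a,\varepsilon)$ *grazing* if neither $a$ nor $a+\varepsilon\pi/2$ lies in $\Theta$. Consider a small half-disc of entrance points of passages of sign $\varepsilon$, adjacent to the incoming orbit of $a$.

By Lemma 3.1(a), inside $\Delta$ these orbits cross exactly the rays $c_1,\dots,c_l$ of $\Theta$ between $a$ and $a+\varepsilon\pi/2$. Their consecutive crossings form connected open sets
$$
E_0\xrightarrow{\,f\,}E_1\xrightarrow{\,f\,}\cdots\xrightarrow{\,f\,}E_l\xrightarrow{\,f\,}E_{l+1}. \tag{4.4}
$$
Here $E_0$ is a one-sided neighborhood of a point of $S_1$, the set $E_i$ lies over $c_i$ for $1\le i\le l$, and $E_{l+1}$ is a one-sided neighborhood of a point of $U_1$. For a given $n$, these sets miss $U_n\cup S_n$ if the half-disc is small, because both limiting rays lie outside $\Theta$.

An *ideal edge* is a connected component of the set of grazing pairs together with one of its rays $c_i$. There are finitely many. Each ideal edge *belongs* to exactly one face, the one containing the corresponding small sets $E_i$. Let $e(\Phi)$ be the number of ideal edges belonging to $\Phi$.

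**Lemma 4.6.** *The number of faces of $U_n$ with positive weight is bounded independently of $n$.*

*Proof.* Such a face is an open disc, and $\partial\hat\Phi$ is connected or empty. Let $a_0>0$ be the least area of a component of $\mathcal S\setminus S_1$. Call a face of positive weight a *trap* if its area is less than $a_0$ and, in addition:

- $e(\Phi)=0$, in the case $\lambda_1=\lambda_2$;
- $\hat\Phi$ is compact, in the case $\lambda_1<\lambda_2$.

All but boundedly many faces of positive weight are traps. In the second case this uses Lemma 4.5, which bounds $r_n$. We show that a trap misses $S_1$ and that its image is a trap. A trap would then miss $S_\infty$, contrary to Corollary 4.4(a).

Suppose that $S_1$ meets a trap $\Phi$. Since $S_1\cap U_n=\emptyset$, the disc $\Phi$ contains a whole component of the graph $S_1$. This component contains a circle or a proper line, so it separates $\Phi$. A thin collar of $\partial\hat\Phi$ is connected and misses $S_1$. Some component of $\Phi\setminus S_1$ avoids this collar, and it is then a component of $\mathcal S\setminus S_1$. This contradicts the choice of $a_0$.

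Thus the closure of $\Phi$ misses $S_1$, and $f\Phi$ is a face of $U_{n+1}$ with the same area. If $\hat\Phi$ is compact, $f\Phi$ is clearly a trap.

Let $\lambda_1=\lambda_2$. The face $\Phi$ contains none of the small sets $E_0,\dots,E_l$ in (4.4), so $f\Phi$ contains none of $E_1,\dots,E_{l+1}$. Hence $e(f\Phi)=0$. Also, the closure of $f\Phi$ meets $U_1$ only on the finitely many rays $b$ with $b+\pi/2\in\Theta$ or $b-\pi/2\in\Theta$. The boundary of $\widehat{f\Phi}$ is therefore the image of $\partial\hat\Phi$ together with finitely many points. It is connected or empty, so $f\Phi$ is a trap. ∎

### 4.4. Proof of Theorem A(2) and A(1)

If one end of $I^u_j$ converges, so does the corresponding end of every later line. The right side of (4.3) then tends to infinity, contrary to Lemma 4.6. Hence **no end converges**. For $\lambda_1<\lambda_2$ this contradicts Lemma 4.5, which proves **Theorem A(2)**.

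Now let $\lambda_1=\lambda_2$. The sets $U_n$ and $S_n$ are disjoint unions of properly embedded lines. By (4.3) the total weight is $\chi(\mathcal S)$. By Lemma 4.6, the number of faces of nonzero weight is bounded independently of $n$.

*Step 1: $\Theta$ is invariant under rotation by $\pi/2$.* Suppose that $a\notin\Theta$ and $a+\varepsilon\pi/2\in\Theta$. Let $E_0$ be a one-sided neighborhood, on the side of sign $\varepsilon$, of the point of $S_1$ on the incoming orbit of $a$. For given $j$ and $n$, the set $f^jE_0$ is defined and misses $U_n$ when $E_0$ is small. It determines a face $\Phi^j_n$ of $U_n$. These faces decrease with $n$, and $f^{-1}\Phi^{j+1}_{n+1}\subset\Phi^j_n$.

For $a'\ne a$ near $a$, the pair $(a',\varepsilon)$ is grazing. The number $l$ in (4.4) differs by one on the two sides of $a$. So for $n\ge j\ge N+2$, the face $\Phi^j_n$ is adjacent to two different lines of $U_j$.

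By the reversed Corollary 4.4(a), $\Phi^j_n\ne\Phi^j_j$ for large $n$. The face then has a third boundary line, so its weight is negative. By the reversed Lemma 4.3, $\Phi^j_n\ne\Phi^{j'}_n$ for $j\ne j'$ and large $n$. This gives arbitrarily many faces of negative weight, a contradiction.

Consequently $N=4m$ for an integer $m$. Every pair $(a,\varepsilon)$ with $a\notin\Theta$ is grazing, with $l=m$. There are $2Nm=N^2/2$ ideal edges.

*Step 2: every component $\mathcal S_0$ of $\mathcal S$ satisfies $\chi(\mathcal S_0)=\frac12e(\mathcal S_0)$.* Define
$$
\operatorname{ind}(\Phi)=\chi(\Phi)-\tfrac12\ell(\Phi)-\tfrac12e(\Phi)
$$
for faces of $U_n$, and by the same formula for faces of $U_n\cup S_1$. Cutting along a proper line raises the total $\chi$ by one and the total $\ell$ by two. So the index is additive under subdivision.

The map $f$ takes faces of $U_n\cup S_1$ to faces of $U_{n+1}$. By (4.4), it matches the sides of $S_1$ and the ideal edges bijectively with the ideal edges and the sides of $U_1$. Hence it preserves the index.

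Let $\mathcal B_n$ be the set of faces of $U_n$ with nonzero index. Its size is bounded. By additivity, each member of $\mathcal B_n$ contains a member of $\mathcal B_{n+1}$. It also contains the preimage under $f$ of a member of $\mathcal B_{n+1}$.

Thus $|\mathcal B_n|$ is eventually constant, and these two relations become commuting bijections $\mathcal B_{n+1}\to\mathcal B_n$. The second induces a permutation of the finitely many nested sequences $\Phi_n\in\mathcal B_n$. Any such sequence therefore satisfies $f^{-k}\Phi_{n+k}\subset\Phi_n$ for some $k\geq1$, contrary to the reversed Lemma 4.3. So $\mathcal B_n$ is empty, and the claim follows by additivity.

*Step 3: the count.* Summing over the components of $\mathcal S$ and using (4.1), we obtain
$$
N+N_b-4c=\tfrac14N^2,\qquad 1\le N_b\le N,\qquad N=4m.
$$
Hence $N\in\{4,8\}$.

If $N=4$, then $N_b=4$ and $c=1$. Some brake homoclinic orbit then has no crossing point. Each of the two discs over it is a component of $\mathcal S$ with $\chi=1$ and $e=m=1$, contrary to Step 2.

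Therefore $N=8$, which forces $N_b=8$ and $c=0$. This proves **Theorem A(1)**. ∎

## 5. Existence of the section

We now prove Proposition 4.1, using only (F) and Section 3. Call an orbit *free* if no periodic or homoclinic orbit crosses it. In particular, a free periodic or homoclinic orbit does not cross itself.

### 5.1. A deformation along a curve

Let $\sigma$ be a cooriented curve of one of two types:

- **(I)** a closed immersed curve in $\operatorname{int}D\setminus\{0\}$ with transverse self-intersections;
- **(II)** the projection of a periodic or homoclinic orbit that does not cross itself.

Along each branch, let $x$ be arclength and $y$ the signed distance. Let $\xi,\nu$ be the conjugate momenta, so that $\nu=\dot y$. In type (II), $\sigma$ is smooth up to $\partial D$, because $q(t)$ is even about a brake time. There $(y,\nu)$ are coordinates transverse to the orbit in $\Sigma$, including at brake points.

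Choose a small $\delta>0$, and then a sufficiently small $w>0$. Let $\varphi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. Let $\rho$ be smooth, positive exactly on $(-w,w)$, zero elsewhere, and of integral one. Summing over the branches, define
$$
\eta=\sum\varphi(\nu)\rho(y)\,dy,\qquad Z=\sum\varphi'(\nu)\rho(y)\,(H_\xi\,\partial_x-H_x\,\partial_\xi). \tag{5.1}
$$
On $\Sigma$ both are supported away from $O$ and from $\pi^{-1}(\partial D)$. The field $Z$ is tangent to $\Sigma$ and satisfies $p\cdot dq(Z)\ge0$. At each point, at most one summand of $Z$ is nonzero. Adding $tZ$ to $X$ only speeds up the motion along $\sigma$ of orbits that cross $\sigma$ with small normal velocity.

**Lemma 5.1.** *Suppose that $\sigma$ contains an embedded arc of length $\ell_0$ on which $-2V\ge r_0^2>0$. There is $T=T(V,\ell_0,r_0)$ with the following property. For all small $\delta$ and $w$ as above, there are $t\ge0$ and a periodic or homoclinic orbit of $X+tZ$ in $\Sigma$ that meets $\operatorname{supp}\eta$ and has action at most $T$.*

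The proof is in Appendix A. What matters is that $T$ does not depend on $\delta$, on $w$, or on the rest of $\sigma$.

**Lemma 5.2.** *Let $\sigma$ be the projection of a free periodic or homoclinic orbit, with either coorientation. There are orbit segments $\zeta_k$ of $X$, of bounded action, that start on $\sigma$ with $\nu>0$ and $\nu\to0$. Each of them either ends at a later crossing of $\sigma$, where again $\nu\to0$, or tends to $O$.*

*Proof.* Apply Lemma 5.1 with $\delta\to0$. If the resulting orbit missed $\operatorname{supp}Z$, it would be a periodic or homoclinic orbit of $X$ crossing $\sigma$. So it meets $\operatorname{supp}Z$, where $|y|\le w$ and $\delta\le\nu\le2\delta$.

For $X+tZ$ we still have $\dot y=\nu$ and $\dot\nu=-H_y$. For small $w$, the orbit therefore leaves the strip $|y|\le w$ with $\delta/2\le\nu\le3\delta$. It then follows $X$ until it returns to $\operatorname{supp}Z$, or else tends to $O$. Adjust the ends of this segment by the flow of $X$ so that they lie on $y=0$. ∎

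### 5.2. Free orbits

**Lemma 5.3.** *A free periodic orbit $P$ has a neighborhood $\mathcal N(P)$ such that every other orbit meeting $\mathcal N(P)$ crosses $P$ within a bounded time.*

*Proof.* The function $\ddot y$ vanishes on $P$. Hence $\ddot y=\alpha_1y+\alpha_2\dot y$ near $P$, with $\alpha_1,\alpha_2$ smooth functions on $\Sigma$. The segments of Lemma 5.2 stay close to $P$ or $RP$, and $y$ vanishes at both their ends.

After normalizing $y$ and passing to the limit, we obtain a nontrivial solution with two zeros of the periodic linear equation along $P$. By periodicity and Sturm's separation theorem, every nontrivial solution has a zero in every interval of some fixed length. The same holds for $y$ along nearby orbits, on a slightly longer interval. ∎

**Lemma 5.4.** *Let $\gamma$ be a free orbit that is neither periodic nor homoclinic. Then every free orbit in $\omega(\gamma)\setminus\{O\}$ is periodic or homoclinic.*

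*Proof.* Suppose that $\gamma'$ is a counterexample. Fix a short embedded arc $c$ of $\pi(\gamma')$ in $\operatorname{int}D$. The orbit $\gamma$ has at most one brake point, and it follows $c$ more and more closely infinitely often.

Closing up the pieces between these visits gives curves $\sigma_k$ of type (I). Each consists of a piece of $\pi(\gamma)$ and a closing arc $c_k$, with $c_k\to c$ smoothly. Transversality on $c_k$ is achieved by a small perturbation. Lemma 5.1 applies to all $\sigma_k$ with the same $T$.

Divide $X+tZ$ by $1+t\sum\varphi'(\nu)\rho(y)$, and call the result $\tilde X$. It equals $X$ outside $\operatorname{supp}Z$. On $\operatorname{supp}Z$ it differs from $X$ by at most $C(|\nu|+|H_y|)$. Both $\nu$ and $H_y$ vanish on $\gamma$ and $R\gamma$ over $\sigma_k\setminus c_k$. So for fixed $k$ and $\delta\to0$, we have $\tilde X\to X$ uniformly away from $c_k$. Near $c_k$, the limiting error tends to zero as $k\to\infty$.

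Fix $k$. Suppose that, along a sequence $\delta\to0$, the projections of the orbits from Lemma 5.1 stay at distance at least $1/k$ from $c_k$. These orbits meet $\operatorname{supp}\eta$. So (L) gives a periodic or homoclinic orbit whose projection meets $\pi(\gamma)$. It must cross $\gamma$ or equal $\gamma$ or $R\gamma$, which is impossible.

Hence, for small $\delta$, the projections come within $1/k$ of $c_k$. Along a diagonal sequence, (L) now gives a periodic or homoclinic orbit whose projection meets $c$. This is impossible for the same reason, with $\gamma'$ in place of $\gamma$. ∎

We say that orbit segments $\gamma_n$ *converge to a chain* $(\Gamma^j)_{j\in\mathbb Z}$ of homoclinic orbits if, for each $L$, they follow $\Gamma^{-L},\dots,\Gamma^L$ in order, with an error tending to zero.

**Lemma 5.5.** *Orbit segments that neither lie in nor cross a homoclinic orbit cannot converge to a chain of free homoclinic orbits.*

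*Proof.* Suppose that $\gamma_n$ is such a sequence. The rays of $\Theta$ divide $\Delta$ into sectors. Lemma 3.1 and (F) give the following fact.

> $(\ast)$ A passage that stays in one sector, and enters and leaves sufficiently close to homoclinic orbits, runs from one side of the sector to the other.

Pass to a subsequence. Then $\gamma_n$ follows each $\Gamma^j$ on a fixed side, say $y>0$, and then traverses a fixed sector $K_j$.

*Step 1: a strip along the chain.* Near the part of $\Gamma^j$ outside $\Delta$, choose a function $\tau$ on $\Sigma$ that increases along orbits and equals $\pm h+\text{const}$ near the two ends. With $y'=dy/d\tau$, the triple $(\tau,y,y')$ is a coordinate system there, also at a brake point. Let $Q_j$ be a thin rectangle in the half-plane $y\ge0$ of the $(\tau,y)$-plane.

Near the vertical sides of $Q_j$, both $\tau$ and $y$ depend only on $q$. We can therefore glue $\dots,Q_j,K_j,Q_{j+1},\dots$ into an abstract strip. Its lower boundary $\partial$ consists of copies of the $\Gamma^j$, joined at the vertices $O_j$ of the sectors. Orbits that follow the chain on the side of $\gamma_n$ lift to the strip. Two different lifted orbits meet only transversely.

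We work in the portion $|j|\le L$, where $L$ exceeds by two the number of passages allowed by the action bound in Lemma 5.2 for $\Gamma^0$. Choose $\epsilon_0>0$ such that the coordinates are valid for $|y'|\le2\epsilon_0$. Then fix $\gamma=\gamma_n$ with $n$ so large that the following holds. An orbit with $|y'|=\epsilon_0$ at a point between $\partial$ and $\gamma$ meets $\gamma$ shortly afterwards if $y'>0$, and shortly before if $y'<0$.

An *arch* is a lifted orbit segment with these properties:

- it starts on $\partial$ away from the vertices;
- it ends on $\partial$, possibly by tending to a vertex;
- it otherwise lies strictly between $\partial$ and $\gamma$;
- in the rectangles, it moves in the direction of increasing $\tau$ with $|y'|\le\epsilon_0$.

Arches have bounded action, and on them $|y'|<\epsilon_0$. By transversality, a limit of arches cannot touch $\gamma$, and it cannot touch $\partial$ at an interior point.

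*Step 2: no arch ends at a vertex.* Fix $i$ and $j$. Arches from $\Gamma^i$ to $O_j$ are parametrized by a subset of the open arc of rays in $K_j$. This subset is open, by transversality.

It is also closed in that arc. A limiting ray is not homoclinic, so its incoming orbit stays away from $O$ over any backward segment of bounded action. It therefore starts on $\Gamma^i$ away from the vertices and is an arch.

By $(\ast)$, the rays in the middle of $K_j$ cross $\gamma$. So the subset is not the whole arc, and hence it is empty.

*Step 3: no arch starts on $\Gamma^0$.* Consider the vectors over $\Gamma^0\subset\partial$ that point into the strip. We take all of them over the two rays, and those with $0<y'\le\epsilon_0$ over the rectangle. They form a connected space.

The initial vectors of arches ending on a given $\Gamma^i$ form an open subset of this space. The subset is also closed: a limit of such arches either is one of them or is an arch ending at a vertex, and Step 2 excludes the latter. It contains no vector with $y'=\epsilon_0$, so it is empty.

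*Step 4: construction of an arch.* Apply Lemma 5.2 to $\Gamma^0$, on the side $y>0$. The starting points of $\zeta_k$ approach $\Gamma^0\cup R\Gamma^0\cup\{O\}$, and so do the endpoints. Since the actions are bounded, every limit point of the $\zeta_k$ lies in $W^u\cap W^s$. Thus $\zeta_k$ approaches the union of $O$ and the homoclinic orbits uniformly.

Cut $\zeta_k$ at its first crossing with a homoclinic orbit after the start, if there is one. By $(\ast)$, it follows the chain monotonically, either forward or backward. In the backward case, replace the chain and $\gamma_n$ by their reverses. For large $k$, the lift of $\zeta_k$ lies between $\partial$ and the fixed curve $\gamma$. It is an arch, contrary to Steps 2 and 3. ∎

### 5.3. Proof of Proposition 4.1

Choose a countable list of periodic orbits with two properties. Its union is dense in the union of all periodic orbits. The neighborhoods $\mathcal N(P)$ of its free members cover all free periodic orbits. Let $G_n$ consist of the homoclinic orbits, the first $n$ listed orbits and their reverses.

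If the proposition fails, there are segments $\gamma_n\subset\Sigma\setminus(G_n\cup\{O\})$ of action at least $n$ that do not cross $G_n$. Let $\Lambda$ be the set of subsequential limits of points of $\gamma_n$ whose action distance from both endpoints tends to infinity. It is nonempty, compact and invariant.

Every orbit in $\Lambda\setminus\{O\}$ is free. Otherwise, by density, a listed or homoclinic orbit would cross it, and would then cross infinitely many $\gamma_n$.

The set $\Lambda$ contains no periodic orbit. Otherwise infinitely many $\gamma_n$ would meet some listed $\mathcal N(P)$ far from their endpoints, and they would cross $P$ by Lemma 5.3.

If $\Lambda$ consists of $O$ and homoclinic orbits, a subsequence of $\gamma_n$ converges to a chain of free homoclinic orbits. This contradicts Lemma 5.5.

Otherwise $\Lambda$ contains a free orbit $\gamma$ that is neither periodic nor homoclinic. After reversing time if necessary, $\gamma\not\subset W^s$. By Lemma 5.4, $\omega(\gamma)$ consists of $O$ and free homoclinic orbits. Segments of $\gamma$ then converge to a chain, again contrary to Lemma 5.5. ∎

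## 6. Proofs of Theorems B and C

*Proof of Theorem B.* The function $F(q_1^2,q_2^2)$ is positive for $q\ne0$ and homogeneous of degree six, so Assumption 1 holds. Use the Levi-Civita coordinates $w_1+iw_2=\frac12(q_1+iq_2)^2$, with conjugate momentum $P$. Then $|p|^2=|q|^2|P|^2$, and
$$
H=\tfrac12|q|^2\big(|P|^2+a^2w_1^2+b^2w_2^2-1\big).
$$
After a time change, the orbits in $\Sigma\setminus\{O\}$ are the lifts of the orbits of a harmonic oscillator with frequencies $a,b$ and energy $\frac12$. Homoclinic orbits correspond to oscillator segments between consecutive visits to $w=0$. The solutions starting there are
$$
w(s)=\big(a^{-1}\cos\vartheta\,\sin as,\ \ b^{-1}\sin\vartheta\,\sin bs\big).
$$
Since $a/b$ is irrational, such a solution returns to $0$ exactly when $\cos\vartheta\sin\vartheta=0$. This gives four segments, and each has two lifts to the $q$-plane. ∎

*Proof of Theorem C.* We use the following result of [3, Section 4.1], valid under Assumption 2. On a cross-section of a primary loop $\Gamma$ there is a regular $C^1$ arc $\alpha$ ending at the point of $\Gamma$. The forward orbit of every other point of $\alpha$ returns to $\alpha$ infinitely often, and the return points converge to that endpoint. This arc is a branch of the trace of the stable manifold of the bouquet.

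Suppose that there are finitely many bound states. Since $\lambda_2<2\lambda_1$, hypothesis (F) holds. Remove the endpoint from $\alpha$. The remaining points are not periodic and do not lie in $W^s$, so they lie in $M$.

Move $\alpha$ by the flow along $\Gamma$. The $y$-component of its tangent vector at the endpoint is a nontrivial solution of a linear second-order equation, so it has isolated zeros. We may therefore assume that this component is nonzero and that the endpoint projects to a simple interior point of $\pi(G)$. A terminal subarc of $\alpha$ then projects outside $\pi(G)$.

The map sending a point to its next crossing is continuous on this subarc. Its image $C$ is a connected subset of $\mathcal S\setminus S_\infty$. One orbit returns to the subarc infinitely often, so $C$ contains two different crossings of that orbit. Hence $C\cap f^kC\ne\emptyset$ for some $k\ge1$, contrary to Corollary 4.4(a). ∎

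## Appendix A. Proof of Lemma 5.1

A Liouville domain is a compact exact symplectic four-manifold with boundary of contact type. We use the following properties of its ECH capacities $c_k$.

- **(C1)** They are monotone under symplectic embeddings into the interior. A ball of capacity $\kappa$ has $c_k\le\kappa\sqrt{2k}$. A disjoint union of $k$ balls of capacity $b$ has $c_k\ge kb$. See [15, Theorem 1.1, Corollary 1.3, Proposition 1.5].
- **(C2)** They are determined by the contact form on the boundary and vary continuously along smooth paths of contact forms. When finite, $c_k$ is a finite sum of periods of closed Reeb orbits. See [15, Section 4] and [16, Section 2.3].
- **(C3)** For a fixed contact form, these sums form a set of measure zero [16, Lemma 2.2].

Fix $\delta$ and $w$, and let $0<e\ll\delta^2$. Let $\Omega$ be the component of $\{H\le e\}$ containing $\Sigma$, and let $Y=\partial\Omega$. The formulas (5.1) define $\eta$ and $Z$ on $\Omega$. For $t\ge0$, put
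$$
\iota_t(q,p)=\Big(q,\ p+t\sum_i\varphi(p\cdot n_i)\,\rho(y_i)\,n_i\Big),\qquad n_i=\nabla y_i,
$$
where $i$ labels the branches of $\sigma$ near $q$. On each fiber, $\iota_t$ is the gradient of a uniformly convex function. It is therefore an embedding. Let $\Omega_t=\iota_t(\Omega)$.

*Step 1: $\Omega_t$ is a Liouville domain.* The pullback of $p\cdot dq$ under $\iota_t$ is $\alpha_t=p\cdot dq+t\eta$. Write $\omega=dp\wedge dq$, and let $\eta_i,Z_i$ be the summands in (5.1). Then
$$
i_Xd\eta_i+i_{Z_i}\omega=-\varphi'\rho\,dH,\qquad i_{Z_i}d\eta_j=0\quad\text{for all }i,j.
$$
So $X+tZ$ lies in the kernel of $d\alpha_t$ on $Y$.

Clearly $\eta(X)\ge0$ and $\eta_i(Z_i)=0$. On $\operatorname{supp}Z_i$, the vector $Z_i$ projects to a nonnegative multiple of the component of $p$ along branch $i$, and this component is close to $p$. The other branches are transverse to branch $i$. For small $\delta$, this gives $\eta_j(Z_i)\ge0$ for $j\ne i$. Therefore
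$$
\alpha_t(X+tZ)\ge p\cdot dq(X+tZ)\ge|p|^2. \tag{A.1}
$$

On $Y$, the momentum vanishes only over $\{V=e\}$. Let $\psi(q)\ge0$ equal one near this set and vanish outside a small neighborhood of it. Put $g=-\epsilon\,\psi\,p\cdot\nabla V$. Then $X(g)=\epsilon\psi|\nabla V|^2+O(\epsilon|p|^2)$, and $g$ vanishes near $\operatorname{supp}\eta$. For small $\epsilon$, the form $\alpha_t+dg$ is a contact form on $Y$ whose Reeb field is a positive multiple of $X+tZ$. The period of a closed Reeb orbit is $\oint\alpha_t$, which by (A.1) is at least its action.

*Step 2: $\Omega_t$ contains a long polydisc.* Use the coordinates of the given embedded arc, and call its branch $1$. Consider
$$
\Pi_t=\{0<x<\ell_0,\ |\xi|<r_0/4\}\times\{|y|<w,\ 0<\nu<t\rho(y)\}.
$$
This is a product of two planar discs, of areas $a=\ell_0r_0/2$ and $t$.

A point of $\Pi_t$ has momentum $p_0+sn_1$, where $p_0\perp n_1$, $|p_0|\le r_0/3$ and $0<s<t_1$. Here $t_i=t\rho(y_i)$. Let $p$ solve
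$$
p+\sum_it_i\,\varphi(p\cdot n_i)\,n_i=p_0+sn_1. \tag{A.2}
$$

If $p\cdot n_1\notin(0,2\delta)$, then $t_1\varphi(p\cdot n_1)\,p\cdot n_1\ge s\,p\cdot n_1$. The inner product of (A.2) with $p$ gives $|p|\le|p_0|$.

Suppose instead that $0<p\cdot n_1<2\delta$ and $|p|>r_0/2$. Put $p'=p-(p\cdot n_1)n_1$. For $i\ne1$, the numbers $p'\cdot n_i$ and $p\cdot n_i$ have the same sign. The inner product of (A.2) with $p'$ gives $|p'|\le|p_0|$, which is impossible for small $\delta$.

Thus $|p|\le r_0/2$ in all cases, and $\Pi_t\subset\Omega_t$. For $t=ka$, the polydisc contains $k$ disjoint balls of capacity $a/2$. By (C1),
$$
c_k(\Omega_{ka})\ge ka/2.
$$

*Step 3: a closed orbit.* The domain $\Omega_0$ lies in a ball whose capacity $\kappa$ depends only on $V$. Choose $k$ so large that
$$
T:=\kappa\sqrt{2k}+1<ka/2 .
$$
By (C1) and (C2), the function $c_k(\Omega_t)$ takes every value in $[T-1,T]$ for $t\in[0,ka]$.

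Suppose that, for all these $t$, no closed Reeb orbit of period at most $T$ meets $\operatorname{supp}\eta$. Then all these values are sums of periods of the fixed form $\alpha_0+dg$, contrary to (C3). So for some $t\in[0,ka]$, a closed orbit of $X+tZ$ on $Y$ meets $\operatorname{supp}\eta$ and has action at most $T$.

Finally, let $e\to0$ along a subsequence on which $t$ and a point of the orbit in $\operatorname{supp}\eta$ both converge. By (A.1), the argument for (L) applies to the limiting field $X+tZ$. It gives the required periodic or homoclinic orbit in $\Sigma$. ∎
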